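\documentclass[twoside,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Short proofs of radiality and regularity\\ for the biharmonic Alt-Caffarelli problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Grunau and M\"uller proved that minimisers of $\int(\Delta u)^2\dd x+|\{u\neq0\}|$ are of class $C^{1,\alpha}$, and that in a ball they are radial under constant Navier data. We give short, mutually independent proofs of both theorems in every dimension. Radiality is obtained by testing $\Delta u$ with the capacitary potential of $\{u=0\}$, and needs no regularity of the minimiser. Regularity is obtained by testing with differences of mollifiers, and needs no $BMO$-theory. For $n\ge3$ we also prove radiality under Dirichlet conditions.\\
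\emph{AMS 2020 Subject Classification.} Primary 35R35, 31B30, Secondary 35B06, 31B15.\\
\emph{Keywords.} Alt-Caffarelli problem, Biharmonic operator, Radial symmetry, Capacitary potential.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$ be bounded and open and let $\varphi\in H^2(\Omega)$. In \cite{GM}, Grunau and M\"uller considered the functional
\[
F(u)=\int_\Omega(\Delta u)^2\dd x+|\{x\in\Omega:u(x)\neq0\}|
\]
on the classes
\[
\mathscr N:=\{v\in H^2(\Omega):v-\varphi\in H^1_0(\Omega)\},\qquad
\mathscr D:=\{v\in H^2(\Omega):v-\varphi\in H^2_0(\Omega)\},
\]
which correspond to Navier and to Dirichlet boundary conditions. This is a fourth order version of the problem of Alt and Caffarelli \cite{AC}. The variant with $\{u>0\}$ in place of $\{u\ne0\}$ had been studied by Dipierro, Karakhanyan and Valdinoci \cite{DKV}. Since then, Lamboley and Nahon \cite{LN} have analysed the free boundary in the plane, and De Philippis, Hirsch and Nahon \cite{DHN} have proved interior $C^{1,1}$-regularity.

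Our purpose is to simplify the proofs of the two principal theorems of \cite{GM}. No result of that paper is used. The textbook facts on which the two proofs rest are stated in Appendix~\ref{app}. We now describe the arguments and their relation to earlier work.

\begin{flushleft}\textbf{I. Interior regularity.}\end{flushleft}

The proof of \cite[Theorem 2]{GM} follows \cite{DKV}. Biharmonic replacement and a Campanato iteration give $\Delta u\in BMO_{\mathrm{loc}}$, and then the John-Nirenberg inequality and elliptic $L^q$-theory give $u\in C^{1,\alpha}$. The sharper results in \cite{LN,DHN} also begin with a $BMO$-estimate. In Section~\ref{sec:reg} we replace all these steps by one explicit test function and a geometric series. Our starting inequality \eqref{eq:quasi} has a second order model in \cite{BMPV}, and the summation is the usual dyadic description of H\"older spaces.

\begin{flushleft}\textbf{II. Radiality of Navier minimisers.}\end{flushleft}

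The only proof of \cite[Theorem 6]{GM} known to us is the original one. It first establishes regularity up to the boundary, by means of a Kelvin reflection, a global $BMO$-estimate and Jones' extension theorem. It then adapts Talenti's method \cite{Talenti} to a rearrangement of $|\Delta u|$ on annuli. Finally it treats the case of equality with the rigidity of the isoperimetric inequality, Hopf's lemma and a gradient flow.

The proof in Section~\ref{sec:navier} needs none of these tools. If $g$ is the suitably normalised capacitary potential of $A=\{u=0\}$, then one integration by parts expresses the boundary value $u_0$ as
\[
u_0=\int_{\Omega\setminus A}g\,\Delta u\dd x .
\]
By the Cauchy-Schwarz inequality it remains to estimate $g$, which is a second order question. We settle it, together with the case of equality, by expanding a single square.

The volume bound for the level sets of $g$ that occurs here is the classical isocapacitary inequality \cite{PS}; we prove it along the way. As in \cite{Talenti,GM}, the geometric input consists of the coarea formula and the isoperimetric inequality. A function with gradient of length one also appears in the equality discussion of \cite{GM}, which credits Lions \cite{Lions}. The new points are the reduction to $g$ and the short treatment of equality.

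\begin{flushleft}\textbf{III. Boundary regularity and failure of $C^2$-regularity.}\end{flushleft}

Our proof identifies the Navier minimisers in the ball explicitly. Their boundary regularity, which is an ingredient in \cite{GM}, therefore becomes a consequence. So does the failure of $C^2$-regularity, see Corollary~\ref{cor}.

\begin{flushleft}\textbf{IV. Dirichlet conditions.}\end{flushleft}

Radiality of minimisers in $\mathscr D$ was left open in \cite{GM}. Section~\ref{sec:rays}, on which nothing else depends, proves it for $n\geq3$. That argument does not cover the plane.

\section{Regularity of minimisers}\label{sec:reg}

We write $B_r=B_r(0)$, $B=B_1$ and $e_n=|B|$. In this section $f_r:=r^{-n}f(\cdot/r)$.

\begin{lemma}\label{lem:moll}
There are $\phi,\psi\in C_0^\infty(B)$ with $\int\phi\dd x=1$ and $\phi_{1/2}-\phi=\Delta^2\psi$.
\end{lemma}

\begin{proof}
Take a radial $\zeta\in C_0^\infty(B)$ of integral one and put $\phi:=(4\zeta_{1/2}-\zeta)/3$. Then $\int\phi=1$ and $\int|x|^2\phi=0$, so $f:=\phi_{1/2}-\phi$ satisfies $\int f=\int|x|^2f=0$. The Newtonian potential of $f$ is smooth and radial. By the divergence theorem it is constant outside any ball $B_r$ containing the support of $f$. Hence $f=\Delta w$ for a radial $w\in C_0^\infty(B)$. Since $2n\int w=\int|x|^2f=0$, the same step applies to $w$ and gives $w=\Delta\psi$.
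\end{proof}

\begin{theorem}[Regularity]\label{thm:reg}
Let $u$ minimise $F$ on $\mathscr N$ or on $\mathscr D$. Then $u\in C^{1,\alpha}_{\mathrm{loc}}(\Omega)$ for all $\alpha\in(0,1)$. On the open set $O:=\Omega\setminus\{u=|\nabla u|=0\}$ the function $u$ is smooth and satisfies $\Delta^2u=0$.
\end{theorem}

\begin{proof}
Let $\eta\in C_0^\infty(\Omega)$. For all $t\in\R$, minimality gives
\[
0\le F(u+t\eta)-F(u)\le 2t\int_\Omega u\,\Delta^2\eta\dd x+t^2\|\Delta\eta\|_{L^2}^2+|\{u=0\}\cap\operatorname{supp}\eta| .
\]
The discriminant of this polynomial in $t$ is nonpositive, that is,
\begin{equation}\label{eq:quasi}
\Big|\int_\Omega u\,\Delta^2\eta\dd x\Big|\le\|\Delta\eta\|_{L^2}\,|\{u=0\}\cap\operatorname{supp}\eta|^{1/2}.
\end{equation}

\noindent\textbf{Step 1.} H\"older continuity of the gradient. Let $K=B_R(x_0)$ with $B_{2R}(x_0)\subset\subset\Omega$. For $0<r\le R$, Lemma~\ref{lem:moll} gives
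\[
d_r:=u*\phi_{r/2}-u*\phi_r=r^4\,u*\Delta^2(\psi_r)\qquad\text{in }K.
\]
For $x\in K$ and a multi-index $\gamma$ we thus have $D^\gamma d_r(x)=\int u\,\Delta^2\eta$, where $\eta(y):=r^4(D^\gamma\psi_r)(x-y)$. This function is supported in $B_r(x)$, and $\|\Delta\eta\|_{L^2}=Cr^{2-|\gamma|-n/2}$. By \eqref{eq:quasi},
\[
|D^\gamma d_r|\le C(n)\,r^{2-|\gamma|}\qquad\text{in $K$, for }|\gamma|\le2 .
\]
In particular, for $x,y\in K$,
\[
|\nabla d_r(x)-\nabla d_r(y)|\le C\min\{r,|x-y|\}\le Cr^{1-\alpha}|x-y|^\alpha .
\]
Hence the series $u*\phi_R+\sum_{k\ge0}d_{2^{-k}R}$ converges in $C^{1,\alpha}(\overline K)$. Its partial sums are the mollifications $u*\phi_{2^{-k}R}$, so its limit is $u$.

\medskip\noindent\textbf{Step 2.} Biharmonicity. The set $O$ is open by Step 1, and $\{u=0\}\cap O$ is a null set by (A1). So the right hand side of \eqref{eq:quasi} vanishes for all $\eta\in C_0^\infty(O)$. Weyl's lemma for $\Delta^2$ completes the proof.
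\end{proof}

\section{Radial competitors}\label{sec:radial}

In this section and the next, $n\ge1$ is arbitrary, $\Omega=B$ and $\varphi\equiv u_0>0$ is constant. For $r,\rho\in(0,1]$ we put
\[
p(r):=ne_nr^{n-1},\qquad G(r):=\int_r^1\frac{\mathrm dt}{p(t)},\qquad
I(\rho):=\int_{B\setminus B_\rho}G(|x|)^2\dd x .
\]
Thus $p(r)$ is the perimeter of $B_r$, and $G(|x|)$ is Green's function of $-\Delta$ in $B$ with pole at the origin. For $\rho\in(0,1)$ let $U_\rho:=0$ on $B_\rho$ and
\[
U_\rho(x):=\frac{u_0}{I(\rho)}\int_\rho^{|x|}\frac1{p(t)}\int_\rho^tG(\tau)p(\tau)\dd\tau\dd t\qquad\text{for }\rho\le|x|\le1 .
\]
Then $U_\rho\in C^{1,1}(\overline B)$, and Fubini's theorem gives $U_\rho=u_0$ on $\partial B$. Hence $U_\rho\in\mathscr N$. Moreover,
\begin{equation}\label{eq:U}
\{U_\rho=0\}=\overline{B_\rho},\qquad
\Delta U_\rho=\frac{u_0}{I(\rho)}\,G(|x|)\,1_{\{|x|>\rho\}},\qquad
\int_B(\Delta U_\rho)^2\dd x=\frac{u_0^2}{I(\rho)} .
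\end{equation}

\section{Radiality of Navier minimisers}\label{sec:navier}

\begin{theorem}[Radiality]\label{thm:sym}
Let $n\ge1$, $\Omega=B$ and $\varphi\equiv u_0>0$. Every minimiser $u$ of $F$ on $\mathscr N$ is radial. More precisely, $u\equiv u_0$ or $u=U_\rho$ for some $\rho\in(0,1)$.
\end{theorem}

\begin{proof}
Let $A:=\{u=0\}$. All relations between sets are understood up to null sets. If $|A|=0$, then $F(u)\le F(u_0)=|B|$ forces $\Delta u=0$, so $u\equiv u_0$. Otherwise $|A|=|B_\rho|$ for some $\rho\in(0,1)$, because $u\not\equiv0$. From $F(u)\le F(U_\rho)$ and \eqref{eq:U} we get
\begin{equation}\label{eq:min}
\int_B(\Delta u)^2\dd x\le\frac{u_0^2}{I(\rho)} .
\end{equation}

The functions in $H^1_0(B)$ that equal $1$ a.e.\ on $A$ form a closed affine subspace, which contains $1-u/u_0$. Let $h$ be its element of least Dirichlet integral, and put
\[
c:=\int_B|\nabla h|^2\dd x>0,\qquad g:=h/c .
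\]
Truncation shows that $0\le h\le1$. If $w\in H^1_0(B)$ equals a constant $\kappa$ on $A$, then $w-\kappa h$ is an admissible variation of $h$. Therefore
\begin{equation}\label{eq:flux}
\int_B\nabla g\cdot\nabla w\dd x=\kappa\qquad\text{whenever $w\in H_0^1(B)$ and $w=\kappa$ a.e.\ on $A$.}
\end{equation}
We shall deduce three claims from this identity.

\medskip
\noindent\textbf{Claim 1.} $u_0=\int_{B\setminus A}g\,\Delta u\dd x$.\\[2pt]
\textbf{Claim 2.} $\int_{B\setminus A}g^2\dd x\le I(\rho)$.\\[2pt]
\textbf{Claim 3.} If equality holds in Claim 2, then $A=B_\rho$ and $g=G(|x|)$ on $B\setminus B_\rho$.

\medskip
They imply the theorem. Indeed, Claims 1 and 2 and \eqref{eq:min} yield
\[
u_0^2\le\int_B(\Delta u)^2\dd x\int_{B\setminus A}g^2\dd x\le u_0^2 .
\]
So equality holds in Claim 2 and in the Cauchy-Schwarz inequality. The latter means that $\Delta u=\lambda g\,1_{B\setminus A}$, and $\lambda=u_0/I(\rho)$ by Claim 1. Now Claim 3 and \eqref{eq:U} give $\Delta u=\Delta U_\rho$. Since $u-U_\rho\in H_0^1(B)$, we conclude that $u=U_\rho$.

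\bigskip\noindent\textit{Proof of Claim 1.}
Take $w=u_0-u$ in \eqref{eq:flux} and integrate by parts to get $u_0=\int_Bg\,\Delta u\dd x$. By (A1), $\Delta u=0$ a.e.\ on $A$.

\bigskip\noindent\textit{Proof of Claim 2.}
There is a unique $a\in(0,1)$ with $G(a)=1/c$. For $n\ge2$ this holds because $G$ decreases from $\infty$ to $0$. For $n=1$ it decreases from $\frac12$ to $0$, and $c>2$ because $2\le\int_{B\setminus A}|h'|\dd x<\sqrt{2c}$. We may thus define
\[
s:=G^{-1}\circ g:B\to[a,1],\qquad
D(r):=|\{s\le r\}|-|B_r|\quad\text{for }a\le r\le1 .
\]
(In the radial case $s=\max\{|x|,\rho\}$ and $D\equiv0$.) We have $1-s\in H^1_0(B)$, $s=a$ on $A$, and $\nabla g=-\nabla s/p(s)$. The function $D$ is right-continuous and $D(1)=0$.

Suppose that $a\le\alpha<\beta\le1$ and that $D\ge0$ a.e.\ on $(\alpha,\beta)$. Put $E:=\{\alpha<s<\beta\}$ and $m:=|B_\beta|-|B_\alpha|$. The function
\[
w:=e_n\big(\beta^n-\max\{s,\alpha\}^n\big)^+\in H_0^1(B)
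\]
equals $m$ on $A$, and $\nabla w=-p(s)\nabla s\,1_E$. Hence \eqref{eq:flux} gives
\[
\int_E|\nabla s|^2\dd x=m .
\]
Since $D\ge0$, the coarea formula (A2) for $1-s$ and the isoperimetric inequality (A3) give
\[
\int_E|\nabla s|\dd x=\int_\alpha^\beta P(\{s\le r\})\dd r\ge\int_\alpha^\beta p(r)\dd r=m .
\]
Finally, $|E|\le D(\beta)-D(\alpha)+m$ by the definition of $D$. Expanding the square we find
\begin{equation}\label{eq:square}
0\le\int_{\{\alpha<s<\beta\}}\big(|\nabla s|-1\big)^2\dd x\le D(\beta)-D(\alpha).
\end{equation}

It follows that $D\le0$ on $[a,1]$. For if $D(\alpha)>0$, let $\beta:=\inf\{r\in(\alpha,1]:D(r)\le0\}$. By right-continuity $\beta>\alpha$ and $D(\beta)\le0$, while $D>0$ on $(\alpha,\beta)$. This contradicts \eqref{eq:square}.

In particular $|B_\rho|=|A|\le|\{s\le a\}|\le|B_a|$, so $\rho\le a$. Let $k:=-(G^2)'$, which is positive on $(0,1)$. Since $G(t)^2=\int_t^1k(r)\dd r$ and $g=G(s)$, Fubini's theorem yields
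\begin{equation}\label{eq:cake}
\begin{aligned}
\int_{B\setminus A}g^2\dd x&=\int_a^1k(r)\big(|\{s\le r\}|-|A|\big)\dd r\\
&\le\int_\rho^1k(r)\big(|B_r|-|B_\rho|\big)\dd r=I(\rho).
\end{aligned}
\end{equation}

\bigskip\noindent\textit{Proof of Claim 3.}
Equality in \eqref{eq:cake} forces $a=\rho$ and $D=0$ a.e., hence $D\equiv0$ by right-continuity. Then \eqref{eq:square} with $\alpha=a$ and $\beta=1$ shows that $|\nabla s|=1$ a.e.\ on $\{a<s<1\}$. Elsewhere $\nabla s=0$ a.e.\ by (A1). So $1-s$, extended by zero, is $1$-Lipschitz on $\R^n$. As it vanishes on $\partial B$, we obtain $1-s(x)\le1-|x|$, that is,
\[
s(x)\ge|x|\qquad\text{in }B .
\]
Therefore $A\subset\{s=\rho\}\subset\overline{B_\rho}$, and $A=B_\rho$ because the measures agree. Moreover $0\le g=G(s)\le G(|x|)$ on $B\setminus B_\rho$. Both functions have the same $L^2$-norm there, so they coincide.
\end{proof}

\begin{remark}
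Once $|A|>0$, minimality enters only through \eqref{eq:min}. The proof thus shows that every $u\in\mathscr N$ with $|\{u=0\}|=|B_\rho|>0$ satisfies $\int_B(\Delta u)^2\dd x\ge u_0^2/I(\rho)$, with equality only for $u=U_\rho$.
\end{remark}

\begin{corollary}\label{cor}
In the setting of Theorem~\ref{thm:sym}, every minimiser lies in $C^{1,1}(\overline B)$ and is smooth near $\partial B$. If $u_0^2<\sup_{0<\rho<1}|B_\rho|\,I(\rho)$, then no minimiser lies in $C^2(B)$.
\end{corollary}

\begin{proof}
The constant $u_0$ and the functions $U_\rho$ have the stated regularity. Under the smallness assumption, $F(U_\rho)=u_0^2/I(\rho)+|B|-|B_\rho|<F(u_0)$ for some $\rho$. Every minimiser is then one of the functions $U_\rho$, and by \eqref{eq:U} its Laplacian jumps across $\partial B_\rho$.
\end{proof}

\section{Radiality of Dirichlet minimisers for $n\ge3$}\label{sec:rays}

Here we compare $u$ with the radial functions generated by its restrictions to rays. For first order functionals this device is known, see Kr\"omer \cite{Kroemer}. The comparison of $\Delta$ with its radial part which it requires is a version, for the ball, of results in \cite{MOW,BMO}. For $n\geq3$ we also obtain a second proof that Navier minimisers are radial.

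\begin{theorem}\label{thm:rays}
Let $n\ge3$ and $\Omega=B$, and let $\varphi\in H^2(B)$ be radial. Then every minimiser $u$ of $F$ on $\mathscr D$ or on $\mathscr N$ is radial.
\end{theorem}

\begin{proof}
Write $x=r\theta$ with $\theta\in S:=\partial B$, and $\Delta=L+r^{-2}\Delta_S$ with $L:=r^{1-n}\partial_r(r^{n-1}\partial_r)$. Let $v\in C^\infty(\overline B)$ be constant on $S$, and put $q:=r^{-1}\nabla_Sv$. We integrate by parts in $r$ and then on $S$. There are no boundary terms, since $\Delta_Sv$ vanishes at $r=1$ and is $O(r)$ as $r\to0$. This gives
\[
\int_BLv\;r^{-2}\Delta_Sv\dd x=\int_B\partial_r(rq)\cdot\partial_r(q/r)\dd x=\int_B\big(|\partial_rq|^2-r^{-2}|q|^2\big)\dd x .
\]
The first positive eigenvalue of $-\Delta_S$ is $n-1\ge2$, so
\[
\int_B(r^{-2}\Delta_Sv)^2\dd x\ge2\int_Br^{-2}|q|^2\dd x .
\]
Since $q=0$ at $r=1$, we have $r^{n-1}|q(r,\theta)|^2\le\int_0^1|\partial_rq(t,\theta)|^2t^{n-1}\dd t$, whence $\int_B|q|^2\le\int_B|\partial_rq|^2$. Altogether,
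\begin{equation}\label{eq:rays}
\int_B(\Delta v)^2\dd x\ge\int_B(Lv)^2\dd x+2\int_Br^{-2}|\nabla_Sv|^2\dd x .
\end{equation}
Smooth functions vanishing on $S$ are dense in $H^2\cap H^1_0(B)$, and $u$ is constant on $S$. By Fatou's lemma, \eqref{eq:rays} holds for $v=u$.

Now put $u_\theta(x):=u(|x|\theta)$. Hardy's inequality gives $|\nabla u|/r\in L^2(B)$, as $n\ge3$. By Fubini's theorem, for a.e.\ $\theta$ the function $u_\theta$ lies in $H^2(B\setminus\{0\})=H^2(B)$. The traces of $u_\theta$ and $\partial_ru_\theta$ on $S$ are the values at $\theta$ of the traces of $u$ and $\partial_ru$. Since $\varphi$ is radial, $u_\theta$ is admissible. Hence
\[
F(u)\le\frac1{ne_n}\int_SF(u_\theta)\dd\theta=\int_B(Lu)^2\dd x+|\{u\ne0\}|\le F(u)-2\int_Br^{-2}|\nabla_Su|^2\dd x ,
\]
and $\nabla_Su=0$.
\end{proof}

\appendix

\section{Standard facts}\label{app}

We denote by $P(E)$ the perimeter in $\R^n$ of a measurable set $E$. Functions in $H_0^1(B)$ are extended by zero.

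\begin{itemize}
\item[(A1)] \emph{Stampacchia's lemma and the chain rule} \cite[Lemma 7.7, Theorem 7.8]{GT}. If $w\in H^1(\Omega)$, then $\nabla w=0$ a.e.\ on each level set of $w$, and the chain rule holds for $f\circ w$ when $f$ is Lipschitz and piecewise $C^1$. Applying the first statement to $u\in H^2(\Omega)$ and then to each $\partial_ju$ gives $D^2u=0$ a.e.\ on $\{u=0\}$.

\item[(A2)] \emph{Coarea formula} \cite[Section 5.5]{EG}. If $w\in W^{1,1}(\R^n)$ and $0\le t_1<t_2$, then
\[
\int_{\{t_1<w<t_2\}}|\nabla w|\dd x=\int_{t_1}^{t_2}P(\{w\ge t\})\dd t .
\]

\item[(A3)] \emph{Isoperimetric inequality} \cite[Theorem 14.1]{Maggi}. If $E$ is bounded and measurable and $|E|\ge|B_r|>0$, then $P(E)\ge ne_nr^{n-1}$. For $n=1$ this is the elementary bound $P(E)\ge2$. The case of equality is not used.
\end{itemize}

\end{document}
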